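\documentclass[english,a4paper]{article}
\usepackage{babel}
\usepackage{times}
\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{There are infinitely many integral heptagons\\ in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-12mm}
\begin{center}
\small Keywords: integral distances, general position, rational medians, elliptic curves\\
MSC: 52C10, 11D25, 11G05
\end{center}
\noindent
\rule{\textwidth}{0.3 mm}

\begin{abstract}
  \noindent
  We show that every triangle with integral sides and rational medians yields seven points in the plane at
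  pairwise integral distances, no three collinear and no four concyclic. Hence there are infinitely many
  non-similar point sets of this kind, and at least a constant times $d^{1/5}$ of them have diameter at most $d$.
  This answers a question of Kreisel and Kurz, whose two examples belong to the family.
\end{abstract}
\noindent
\rule{\textwidth}{0.3 mm}

\section{Introduction}

A plane point set is \emph{integral} if all its distances are integers. It is in \emph{general position} if it
contains neither three collinear nor four concyclic points. Erd\H{o}s asked how many points a set with both
properties can have, see \cite[D20]{guy}. For six points Kemnitz \cite{kemnitz} gave infinite families. For seven
points, called a \emph{heptagon} whether or not they are in convex position, Kreisel and Kurz \cite{kk} found two
examples and proved that the minimum diameter is $\dot{d}(2,7)=22270$. Independently Simmons and Noll found examples
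with integral coordinates, so-called $7$-clusters, and their list was extended to $1154$ non-similar ones in
\cite{clusters}. All these heptagons were located by computer search. Kreisel and Kurz asked for an infinite family,
and to our knowledge none has been given so far.

No example with eight points seems to be known. Under Lang's conjecture the number of points is bounded \cite{abt},
and unconditionally it is at most polylogarithmic in the diameter \cite{gip}. The general problem is listed as open in
\cite{fme}. Qiu \cite{qiu} recently constructed arbitrarily large integral point sets in general position in every
odd dimension, but that result does not cover the plane.

Our starting point is the factorization of the distances in the first example of \cite{kk}:
$$
  22270=2\cdot 85\cdot 131,\quad 22098=2\cdot 87\cdot 127,\quad 21488=2\cdot 68\cdot 158,\quad
  16637=127\cdot 131,\quad\dots
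$$
Apart from a factor $2$, each of the $21$ distances is a product of two of the numbers $68$, $85$, $87$, $158$, $131$,
$127$. These numbers go back to Euler: the triangle with sides $68$, $85$, $87$ has the medians $158/2$, $131/2$,
$127/2$.

\begin{definition}
  An \textbf{Euler triangle} is a non-degenerate triangle with integral sides $a,b,c$ and rational medians.
  Equivalently, the doubled medians $x,y,z$, given by
  \begin{equation}
    \label{eq_medians}
    x^2=2b^2+2c^2-a^2,\qquad y^2=2c^2+2a^2-b^2,\qquad z^2=2a^2+2b^2-c^2,
  \end{equation}
  are integers too.
\end{definition}

\noindent
Euler gave infinitely many such triangles, see \cite[Ch.~V]{dickson} and \cite{buchholz}. Their connection with
six points is not new: the side vectors of an Euler triangle and their negatives form an integral hexagon, which for
$68,85,87$ has the minimum diameter $\dot{d}(2,6)=174$, cf.\ \cite{harborth,kemnitz}. We show that every Euler
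triangle, without exception, also gives an integral heptagon in general position (Theorem~\ref{thm_main}). From this
we obtain infinitely many non-similar examples (Theorem~\ref{thm_count}), whose shapes are dense in a two-parameter
family (Theorem~\ref{thm_dense}). We do not settle the case of eight points.

\section{Integral heptagons from Euler triangles}

We identify the plane with $\C$ and describe a non-degenerate triangle $T$ by its side vectors $\alpha,\beta,\gamma$,
where $\alpha+\beta+\gamma=0$. The sides and the doubled medians are
$$
  a=|\alpha|,\quad b=|\beta|,\quad c=|\gamma|,\qquad x=|\beta-\gamma|,\quad y=|\gamma-\alpha|,\quad z=|\alpha-\beta|.
$$
These six vectors are nonzero and pairwise non-parallel.

\begin{definition}
  The heptagon $\Hs(T)$ consists of the points
  $$
    q_0=0,\qquad p_1=-\beta\gamma,\quad p_2=-\gamma\alpha,\quad p_3=-\alpha\beta,\qquad
    q_1=2\alpha^2,\quad q_2=2\beta^2,\quad q_3=2\gamma^2.
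  $$
\end{definition}

\noindent
Permuting $\alpha,\beta,\gamma$ permutes the indices $1,2,3$, so every formula below comes with its permuted versions.
From $\alpha+\beta+\gamma=0$ we get
\begin{equation}
  \label{eq_differences}
  \begin{array}{ll}
    p_2-p_3=\alpha(\beta-\gamma),\qquad & q_2-q_3=-2\alpha(\beta-\gamma),\\[1mm]
    q_1-p_2=\alpha(\alpha-\beta), & q_1-p_1=(\alpha-\beta)(\alpha-\gamma).
  \end{array}
\end{equation}
Thus the seven points are distinct, and in the order $q_0,p_1,p_2,p_3,q_1,q_2,q_3$ their distance matrix is
\begin{equation}
  \label{eq_matrix}
  \left(
  \begin{array}{ccccccc}
    0    & bc & ca & ab & 2a^2 & 2b^2 & 2c^2 \\
    bc   & 0  & cz & by & yz   & bz   & cy   \\
    ca   & cz & 0  & ax & az   & zx   & cx   \\
    ab   & by & ax & 0  & ay   & bx   & xy   \\
    2a^2 & yz & az & ay & 0    & 2cz  & 2by  \\
    2b^2 & bz & zx & bx & 2cz  & 0    & 2ax  \\
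    2c^2 & cy & cx & xy & 2by  & 2ax  & 0
  \end{array}
  \right).
\end{equation}
For an Euler triangle all entries are integers. The choice $(a,b,c)=(68,85,87)$ gives the first matrix of \cite{kk},
with the points in the order $q_1,q_3,q_2,p_1,q_0,p_3,p_2$. The choice $(a,b,c)=(158,131,127)$, for which
$(x,y,z)=(204,255,261)$, gives the second one, in the order $q_1,q_3,p_1,q_2,q_0,p_2,p_3$.

It remains to decide when $\Hs(T)$ is in general position.

\begin{lemma}
  \label{lemma_position}
  Let $T$ be a non-degenerate triangle. Then $\Hs(T)$ is in general position if and only if none of the following
  holds for any labeling of the sides:
  \begin{enumerate}
    \item[(i)] $b=c$,
    \item[(ii)] $a^2=b^2+c^2$,
    \item[(iii)] $y^2=3c^2$,
    \item[(iv)] $F:=a^4(b^2+c^2-a^2)+b^4(c^2+a^2-b^2)+c^4(a^2+b^2-c^2)=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We add the point $p_0=\infty$ and regard lines as circles through $\infty$. Then general position means that no four
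  of the eight points $p_i,q_i$ are on a circle. Consider the M\"obius involution $\sigma_1$ defined by
  $$
    (\zeta-p_1)\big(\sigma_1(\zeta)-p_1\big)=\beta\gamma(\alpha-\beta)(\alpha-\gamma).
  $$
  By (\ref{eq_differences}) the right hand side equals each of
  $$
    (p_2-p_1)(p_3-p_1),\qquad (q_0-p_1)(q_1-p_1),\qquad (q_2-p_1)(q_3-p_1).
  $$
  So $\sigma_1$ interchanges $p_0\leftrightarrow p_1$, $p_2\leftrightarrow p_3$, $q_0\leftrightarrow q_1$, and
  $q_2\leftrightarrow q_3$. In the same way there are M\"obius maps $\sigma_2,\sigma_3$ which permute the eight points
  and send $p_2$, respectively $p_3$, to $\infty$. Therefore a concyclic quadruple containing some $p_i$ produces three
  collinear points of $\Hs(T)$. It thus suffices to examine the $35$ triples of $\Hs(T)$ and the single quadruple
  $q_0,q_1,q_2,q_3$.

  Three points are collinear if and only if the quotient of two of their differences is real. With the non-real number
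  $t=\beta/\gamma$, the following table covers $33$ triples up to permutations of the indices $1,2,3$.
  $$
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|c|l}
      \text{triple} & \text{number} & \text{quotient}\\
      \hline
      q_0\,p_2\,p_3 & 3 & p_3/p_2=\beta/\gamma\\
      q_0\,p_1\,q_2 & 6 & q_2/p_1=-2\beta/\gamma\\
      p_2\,p_3\,q_1 & 3 & (q_1-p_2)/(q_1-p_3)=(\alpha-\beta)/(\alpha-\gamma)\\
      p_1\,p_2\,q_1 & 6 & (q_1-p_1)/(q_1-p_2)=(\alpha-\gamma)/\alpha\\
      p_1\,q_1\,q_2 & 6 & (q_1-p_1)/(q_2-p_1)=(\gamma-\alpha)/\beta\\
      \hline
      q_0\,p_1\,q_1 & 3 & q_1/p_1=-2(t+2+1/t)\\
      q_0\,q_2\,q_3 & 3 & q_2/q_3=t^2\\
      p_1\,q_2\,q_3 & 3 & (q_2-p_1)/(q_3-p_1)=2t-3+6/(t+2)
    \end{array}
  $$
  The first five quotients are never real, since they are quotients of non-parallel vectors. The last three are real
  exactly if $|t|=1$, $\operatorname{Re}t=0$, and $|t+2|^2=3$, respectively. As $|t|=b/c$ and $|t+2|=y/c$, these are
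  the conditions (i), (ii), and (iii).

  For the two remaining triples we conjugate $\alpha+\beta+\gamma=0$, insert $\overline{\alpha}=a^2/\alpha$ etc., and
  multiply by $-\alpha\beta\gamma$. This gives
  \begin{equation}
    \label{eq_inside}
    a^2p_1+b^2p_2+c^2p_3=0.
  \end{equation}
  A line through $p_1,p_2,p_3$ would therefore contain $q_0$, contradicting the first row of the table. By
  (\ref{eq_differences}) the triangle $q_1q_2q_3$ is homothetic to $p_1p_2p_3$, so it is non-degenerate as well.

  Finally assume that $T$ has no right angle. The points $q_0,q_1,q_2,q_3$ are concyclic if and only if
  $\alpha^{-2},\beta^{-2},\gamma^{-2}$ are collinear. Since $q_1=2(p_2+p_3)$ etc., Equation~(\ref{eq_inside}) yields
  $$
    (b^2+c^2-a^2)\alpha^2+(c^2+a^2-b^2)\beta^2+(a^2+b^2-c^2)\gamma^2=0,
  $$
  and after conjugation
  $$
    a^4(b^2+c^2-a^2)\alpha^{-2}+b^4(c^2+a^2-b^2)\beta^{-2}+c^4(a^2+b^2-c^2)\gamma^{-2}=0.
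  $$
  As $\beta^2/\gamma^2$ is not real, this is the only real linear relation between
  $\alpha^{-2},\beta^{-2},\gamma^{-2}$ up to a factor. So the three points are collinear if and only if its
  coefficients sum to zero, which is (iv).
\end{proof}

\noindent
To exclude these four cases for Euler triangles we use three elliptic curves of rank $0$. Up to a translation of $X$
they are the curves 48A3, 24A1, and 36A2 in \cite[Table~1]{cremona}, with $8$, $8$, and $6$ rational points. Their
affine rational points have the following $X$-coordinates:
\begin{eqnarray}
  Y^2=X(X+1)(X+9): && X\in\{0,-1,-9,\pm 3\},\label{curve_1}\\
  Y^2=X(X+1)(X+4): && X\in\{0,-1,-4,\pm 2\},\label{curve_2}\\
  Y^2=X(X^2+6X-3): && X\in\{0,1,-3\}.\label{curve_3}
\end{eqnarray}

\begin{theorem}
  \label{thm_main}
  For every Euler triangle $T$, the set $\Hs(T)$ is an integral heptagon in general position.
\end{theorem}
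\begin{proof}
  By (\ref{eq_matrix}) we only have to rule out the cases of Lemma~\ref{lemma_position}. The first two reduce to
  classical Diophantine problems.

  (i) If $b=c$, then (\ref{eq_medians}) gives $x^2+a^2=(2b)^2$ and $x^2+9a^2=(2y)^2$. So the nonzero square
  $X=x^2/a^2$ belongs to a rational point of (\ref{curve_1}), which is impossible.

  (ii) If $a^2=b^2+c^2$, then $y^2=b^2+4c^2$. So the nonzero square $X=b^2/c^2$ belongs to a rational point of
  (\ref{curve_2}), which is impossible.

  (iii) This contradicts the irrationality of $\sqrt{3}$.

  (iv) Substituting $b^2+c^2=(x^2+a^2)/2$ we find
  $$
    8F=a^2\big(x^4+6a^2x^2-3a^4\big)-4x^2\big(b^2-c^2\big)^2.
  $$
  If $F=0$, then $X=x^2/a^2$ and $Y=2X(b^2-c^2)/a^2$ give a rational point of (\ref{curve_3}). From $X>0$ we conclude
  $X=1$ and $Y=\pm2$. Hence $b^2-c^2=\pm a^2$, and we are in case (ii).
\end{proof}

\noindent
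For example, the Euler triangle $(a,b,c)=(113,243,290)$ with $(x,y,z)=(523,367,244)$ gives the distance matrix
\begin{equation}
  \label{example_new}
  \left(
  \begin{array}{rrrrrrr}
         0 & 191941 & 178362 & 168200 & 151670 & 118198 & 106430 \\
    191941 &      0 &  41471 &  27459 &  59099 & 127089 &  89181 \\
    178362 &  41471 &      0 &  25538 &  27572 & 141520 &  89548 \\
    168200 &  27459 &  25538 &      0 &  32770 & 118098 &  70470 \\
    151670 &  59099 &  27572 &  32770 &      0 & 127612 &  70760 \\
    118198 & 127089 & 141520 & 118098 & 127612 &      0 &  59292 \\
    106430 &  89181 &  89548 &  70470 &  70760 &  59292 &      0
  \end{array}
  \right).
\end{equation}
Its diameter lies beyond the range searched in \cite{kk}. Figure~\ref{fig_new} shows the point set and lists its
coordinates in the order of the rows.

\begin{figure}[ht]
  \begin{minipage}{7.2cm}
    \begin{center}
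      \begin{tikzpicture}[x=0.034cm,y=0.034cm]
        \coordinate (A) at (168.2,0);
        \coordinate (B) at (-23.18,-14.73);
        \coordinate (C) at (-8.53,24.07);
        \coordinate (D) at (0,0);
        \coordinate (E) at (18.91,26.76);
        \coordinate (F) at (84.03,-82.98);
        \coordinate (G) at (65.19,-26.76);
        \foreach \i in {A,B,C,D,E,F,G}{
          \foreach \j in {A,B,C,D,E,F,G}{\draw[thin] (\i)--(\j);}
          \fill (\i) circle[radius=1.8pt];
        }
      \end{tikzpicture}
    \end{center}
  \end{minipage}
  \begin{minipage}[c]{4.6cm}
    \scriptsize
    $
    \renewcommand{\arraystretch}{1.7}
    \begin{array}{l}
      q_3=\big(168200,\,0\big)\\
      p_3=\big({-\frac{19490277}{841}},\,-\frac{55536}{841}\sqrt{k}\big)\\
      q_1=\big({-\frac{7173934}{841}},\,\frac{90768}{841}\sqrt{k}\big)\\
      q_0=\big(0,\,0\big)\\
      p_2=\big(18910,\,120\sqrt{k}\big)\\
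      q_2=\big(\frac{70669026}{841},\,-\frac{312912}{841}\sqrt{k}\big)\\
      p_1=\big(65190,\,-120\sqrt{k}\big)
    \end{array}
    $
  \end{minipage}
  \caption{The heptagon (\ref{example_new}), where $k=49742=2\cdot7\cdot11\cdot17\cdot19$.}
  \label{fig_new}
\end{figure}

\section{Infinitely many heptagons}

We now insert Euler's parametric solution of (\ref{eq_medians}). With $U=n(n^2-3)^2$ and $V=n^4+26n^2+9$ it reads
\begin{equation}
  \label{eq_euler}
  \begin{array}{lll}
    a=2(3n^4+10n^2-9), & b=U-V, & c=U+V,\\[1mm]
    x=2n(n^4-10n^2-27),\quad & y=nV+3(n^2-3)^2,\quad & z=nV-3(n^2-3)^2.
  \end{array}
\end{equation}
Expanding shows that (\ref{eq_medians}) holds identically in $n$, and that
\begin{equation}
  \label{eq_heron}
  \begin{array}{rcl}
    a+b+c&=&2(n+1)(n^4+2n^3-8n^2+18n-9),\\
    -a+b+c&=&2(n-1)(n^4-2n^3-8n^2-18n-9),\\
    a-b+c&=&8n^2(n^2+9),\\
    a+b-c&=&4(n^2-9)(n^2+1).
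  \end{array}
\end{equation}
For $n\ge5$ these four expressions are positive, and so are $x,y,z$. Hence for every integer $n\ge 5$ the matrix
(\ref{eq_matrix}), whose entries are now polynomials in $n$ of degree at most $10$, is the distance matrix of an
integral heptagon in general position. Allowing rational $n$ we obtain:

\begin{theorem}
  \label{thm_count}
  There are infinitely many pairwise non-similar integral heptagons in general position. More precisely, there is a
  constant $\kappa>0$ such that, for all large $d$, there are at least $\kappa\,d^{1/5}$ of them with diameter at
  most~$d$.
\end{theorem}
\begin{proof}
  Let $n=r/s$ with coprime positive integers satisfying $5s\le r\le R$. For large $R$ the number of such $n$ is at
  least a positive constant times $R^2$. Multiplying (\ref{eq_euler}) by $s^5$ gives an Euler triangle $T_n$ with
  $a,b,c,x,y,z=O(R^5)$. By Theorem~\ref{thm_main} and (\ref{eq_matrix}), $\Hs(T_n)$ is an integral heptagon in general
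  position of diameter $O(R^{10})$.

  The number $c/b=|p_2|/|p_3|$ is a quotient of two distances of $\Hs(T_n)$. So a similarity class of heptagons allows
  at most $21^2$ values of $c/b$. On the other hand $c/b=(U+V)/(U-V)$ is a non-constant rational function of $n$ of
  degree at most $5$. Thus each similarity class occurs for at most $5\cdot21^2$ values of $n$. Taking for $R$ a small
  constant times $d^{1/10}$ proves the claim.
\end{proof}

\noindent
The restricted search in \cite{kk} was guided by the observation that known examples tend to have only small primes in
their characteristic.

\begin{definition}
  The \textbf{characteristic} of a plane integral point set is the square-free part of $16A^2$, where $A$ is the area
  of any non-degenerate triangle in the set. It does not depend on the triangle \cite{kemnitz}.
\end{definition}

\noindent
In our family arbitrarily large primes occur.

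\begin{corollary}
  Let $m>1$ be square-free and coprime to $30$. Then there is an integral heptagon in general position whose
  characteristic is a multiple of $m$.
\end{corollary}
\begin{proof}
  The triangle $q_0p_2p_3$ is spanned by $-\alpha\gamma$ and $-\alpha\beta$, so its area is $a^2$ times that of $T$.
  By Heron's formula the characteristic of $\Hs(T)$ is the square-free part of the product of the four numbers
  (\ref{eq_heron}). Take $n=m+1$. Modulo $m$ the numbers $a+b+c$, $(-a+b+c)/m$, $a-b+c$, $a+b-c$ are congruent to $16$,
  $-72$, $80$, $-64$. So every prime factor of $m$ divides the product exactly once.
\end{proof}

\noindent
Formula (\ref{eq_euler}) describes only a curve in the two-dimensional space of triangle shapes. The heptagons
$\Hs(T)$ depend on both parameters, since $|p_1|:|p_2|:|p_3|=\frac1a:\frac1b:\frac1c$. We show that the integral ones
fill this family densely. The description of Euler triangles by a family of elliptic curves is known, see Buchholz
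\cite{buchholz}; we include the argument for density because we have no reference for it. We use Mazur's theorem
\cite{mazur} that an elliptic curve over $\mathbb{Q}$ has at most $16$ rational torsion points.

\begin{theorem}
  \label{thm_dense}
  For every non-degenerate triangle $T$, the set $\Hs(T)$ is a limit of heptagons in general position with pairwise
  rational distances.
\end{theorem}
\begin{proof}
  Since $\Hs(T)$ depends continuously on $T$, it suffices by Theorem~\ref{thm_main} and rescaling to approximate $T$ by
  triangles with rational sides and medians. As $n$ runs through $\R$, the point
  $$
    (\lambda,\mu)=\left(\frac{-n^2+2n+1}{n^2+1},\ \frac{n^2+2n-1}{n^2+1}\right)
  $$
  runs through the circle $\lambda^2+\mu^2=2$, omitting only $(-1,1)$. The sides of $T$ satisfy
  $|c-b|<a<\sqrt{2(b^2+c^2)}$, so $a=\lambda b+\mu c$ for some $n\in\R$. Keeping $b$ and $c$ and changing $a$ slightly,
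  we may assume that $n$ is rational and avoids any given finite set.

  Fix such an $n$, and let $a$ denote the linear form $\lambda b+\mu c$ in the variables $b,c$. The first equation of
  (\ref{eq_medians}) is solved by $x=\pm(\mu b-\lambda c)$. The other two define a curve
  $$
    C_n:\qquad y^2=f(b,c):=2c^2+2a^2-b^2,\qquad z^2=g(b,c):=2a^2+2b^2-c^2
  $$
  in the projective space with coordinates $(b:c:y:z)$. We exclude the values of $n$ with $\lambda^2=1$, or
  equivalently $\mu^2=1$. Then the discriminants $24(1-\lambda^2)$ and $24(1-\mu^2)$ of $f$ and $g$ are nonzero. A
  common zero of $f$ and $g$ would satisfy $b=\pm c$, since $f-g=3(c^2-b^2)$, but there $f$ does not vanish. So $fg$
  has four distinct zeros and $C_n$ is a smooth curve of genus one.

  Each of the four equations $a=\pm(b+\varepsilon c)$, $\varepsilon=\pm1$, determines a rational ratio $b:c$. If two
  of these ratios coincided, we would have $b=0$, or $c=0$, or $a=0$ and $b=\pm c$, and each case forces $\lambda^2=1$.
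  At these ratios
  $$
    f=(b+2\varepsilon c)^2,\qquad g=(2b+\varepsilon c)^2.
  $$
  Both values are nonzero unless $2\lambda\pm\mu=\pm1$ or $\lambda\pm2\mu=\pm1$, which excludes finitely many $n$.
  Choosing the signs of $y$ and $z$ we get $16$ rational points of $C_n$.

  The polynomials (\ref{eq_euler}) satisfy $a=\lambda b+\mu c$, because
  $2(n^2-1)V+4nU=(n^2+1)a$. So they give a rational point of $C_n$, and it differs from the previous $16$ if $n$ is not
  a zero of one of the polynomials (\ref{eq_heron}). By Mazur's theorem $C_n$ has infinitely many rational points.
  With one of them as origin, the identity component of $C_n(\R)$ is a circle group of index at most two, and an
  infinite subgroup of a circle is dense. Hence the rational points are dense in every connected component of
  $C_n(\R)$ that contains one.

  Now start at the real point of $C_n$ given by $T$ and move $b:c$ along the real projective line until one of the four
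  ratios above is reached for the first time. On the way $|a|,|b|,|c|$ are the sides of a triangle, so $f,g\ge0$, and
  $(b:c:\sqrt f:\sqrt g)$ traces a path in $C_n(\R)$ which ends at a rational point. Thus the point given by $T$ is a
  limit of rational points of $C_n$. Those close to it correspond to non-degenerate triangles with rational sides and
  medians.
\end{proof}

\section{Open problems}

Kreisel and Kurz also asked for a convex example. Our family contains none, since by (\ref{eq_inside}) the point $q_0$
always lies inside the triangle $p_1p_2p_3$. We also do not know whether there are infinitely many non-similar
$7$-clusters. A cluster has characteristic $1$, and for $\Hs(T)$ this would require a triangle with rational sides,
medians, and area, which is Problem D21 in \cite{guy}.

For clusters a more general form of the construction may help. For arbitrary $\alpha,\beta,\gamma\in\C$ take the seven
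points
$$
  \alpha^2,\quad\beta^2,\quad\gamma^2,\qquad
  -(\varepsilon_1\beta\gamma+\varepsilon_2\gamma\alpha+\varepsilon_3\alpha\beta)\quad\text{with }
  \varepsilon_i=\pm1,\ \varepsilon_1\varepsilon_2\varepsilon_3=1.
$$
Up to signs and permutations their differences are $(\alpha+\beta)(\alpha-\beta)$,
$(\alpha\pm\beta)(\alpha\pm\gamma)$, and $2\alpha(\beta\pm\gamma)$. So they have integral distances whenever
$0,\pm\alpha,\pm\beta,\pm\gamma$ do, although general position has to be checked separately. For
$\alpha+\beta+\gamma=0$ they form a congruent copy of $\Hs(T)$.

The main problem, to find eight points, remains open. Euler triangles offer one possible route. Suppose that both
$\alpha,\beta,-\alpha-\beta$ and $\alpha,-\beta,\beta-\alpha$ are the side vectors of Euler triangles. Then the nine
points $j\alpha+l\beta$ with $j,l\in\{-1,0,1\}$ have integral distances, and no four are collinear. If no four are
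concyclic either, then inversion in a unit circle around one of them maps the other eight to points in general
position with rational distances. This leads to the following question:
\begin{center}
  Is there a parallelogram which each of its diagonals cuts into two Euler triangles?
\end{center}

\end{document}
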